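\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CD}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\lgl}{\operatorname{l.gl.dim}}
\newcommand{\rgl}{\operatorname{r.gl.dim}}
\newcommand{\wgl}{\operatorname{w.gl.dim}}

\begin{document}

\title{Global dimensions of perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
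We determine the possible right and left global dimensions of a right perfect ring. If the right global dimension is at most two, then the ring is semiprimary and the two dimensions agree. Otherwise they can be any pair $(r,l)$ with $3\le r\le l\le\infty$. In particular, Auslander's symmetry theorem for semiprimary rings does not extend to right perfect rings. We also construct rings of global dimension three with two simple modules which are perfect on both sides and have arbitrarily large infinite Loewy length. Thus a perfect ring of finite global dimension need not be semiprimary.
\end{abstract}

\maketitle

\section{Introduction}

Semiprimary rings are convenient in homological algebra because their global dimensions can be read from the simple modules. For instance, Auslander proved in \cite{Aus} that the left and right global dimensions of a semiprimary ring coincide. For general rings this fails, by examples of Kaplansky \cite{Kap} and Small \cite{Sma}, and Jategaonkar showed in \cite{Jat} that the difference can be arbitrarily large.

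Perfect rings were introduced by Bass in \cite{Bas} as a homological generalization of semiprimary rings. Nilpotency of the radical is replaced by $T$-nilpotency, which is exactly what is needed for minimal projective resolutions to exist. Over a right perfect ring flat right modules are projective, so the right global dimension equals the weak global dimension, and it is at most the left global dimension. Auslander's theorem therefore holds for rings which are perfect on both sides. For a right perfect ring this argument gives only an inequality.

Perfect rings can be very far from semiprimary. Bass gave an example which is perfect on one side only, and Osofsky showed in \cite{Oso-Loewy} that the left and right Loewy lengths of a two-sided perfect ring can be any two infinite successor ordinals. However, the familiar examples are local, and a local perfect ring has infinite global dimension unless it is a division ring. In the other direction, a right hereditary right perfect ring is semiprimary \cite{Tep}. Moreover, if a semiprimary ring with $n$ simple modules has global dimension at most two, then its Loewy length is at most $2^n-1$, see \cite{DR}. These results leave two questions, to which we know of no earlier answer. Must a perfect ring of finite global dimension be semiprimary? If not, must the two global dimensions of a right perfect ring at least agree?

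In this paper we settle both questions for each value of the dimension. In dimension at most two the answers are positive (Theorem \ref{dim-two}). The proof adapts arguments of Zacharia \cite{Zac} and of Dlab and Ringel \cite{DR}.

In the last section we show that both answers are negative from dimension three on. To a tree we associate a right perfect ring with two simple modules and right global dimension three, whose left global dimension is determined by the height of the tree (Theorem \ref{dim-three}). This gives the complete list of pairs of global dimensions of right perfect rings (Theorem \ref{pairs}). Trees without infinite branches give two-sided perfect rings of global dimension three whose Loewy length exceeds any prescribed ordinal (Example \ref{ex-loewy}). The construction combines triangular matrices indexed by an ordered set, as in the examples of Bass and Osofsky, with the well-known embedding of the Kronecker algebra in $M_2(k[x])$. The rings we obtain are not artinian, and we do not decide whether the Loewy length of an artin algebra is bounded in terms of its global dimension and its number of simple modules.

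All rings have an identity, and $J$ denotes the Jacobson radical of the ring $R$. We write $\pd$ and $\fd$ for projective and flat dimension, and $\rgl R$, $\lgl R$ and $\wgl R$ for the right, left and weak global dimensions.

\section{Global dimension two}

An ideal is \textsl{right $T$-nilpotent} if for every sequence $a_1,a_2,\dots$ of its elements there is an $n$ with $a_n\cdots a_1=0$. A ring $R$ is \textsl{right perfect} if $R/J$ is semisimple and $J$ is right $T$-nilpotent, and it is \textsl{semiprimary} if moreover $J$ is nilpotent. By \cite[Theorem P]{Bas}, over a right perfect ring all right modules have projective covers, flat right modules are projective, and nonzero left modules have nonzero socle. In particular,
\begin{equation}\label{bass}
\rgl R=\wgl R\le \lgl R .
\end{equation}
By K\"onig's lemma, a left or right $T$-nilpotent ideal is \textsl{locally nilpotent}, i.e. for each of its finite subsets all sufficiently long products of elements of that subset vanish.

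For semiprimary rings of global dimension two one starts with an indecomposable projective module of least Loewy length. The following lemma replaces this choice.

\begin{lemma}\label{minimal}
Let $R$ be a nonzero semiperfect ring such that $J$ is locally nilpotent. Then there is a primitive idempotent $e$ such that no direct sum of copies of $eJ$ has a nonzero projective submodule.
\end{lemma}

\begin{proof}
Let $e_1R,\dots,e_nR$ be the projective covers of the simple right modules. A nonzero projective module $P$ satisfies $P\ne PJ$ by \cite[Proposition 2.7]{Bas}, so it maps onto some $e_iR/e_iJ$. Since $e_iJ$ is superfluous, this map lifts to an epimorphism $P\to e_iR$. Hence $P$ has a direct summand isomorphic to $e_iR$.

Suppose that no $e_i$ has the required property. Then for every $i$ there is an index $\sigma(i)$ such that $e_{\sigma(i)}R$ embeds in a finite direct sum of copies of $e_iJ$. Composing these embeddings along a cycle of $\sigma$, we obtain an embedding $e_iR\to(e_iJ)^t$ for some $i$ and $t$. Its components are left multiplications by elements $a_1,\dots,a_t\in e_iJe_i$. Thus for every nonzero $r\in e_iR$ some $a_sr$ is nonzero. Starting with $r=e_i$, we find nonzero products of $a_1,\dots,a_t$ of every length, a contradiction.
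\end{proof}

The next proof follows the induction on heredity ideals used in \cite{DR}.

\begin{proposition}\label{nilpotent}
Let $R$ be a semiperfect ring with $n$ simple right modules, up to isomorphism. If $J$ is locally nilpotent and $\rgl R\le2$, then $J^{2^n-1}=0$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being that of the zero ring. Let $n>0$, and choose $e$ as in Lemma \ref{minimal}. By hypothesis, every homomorphism between projective right modules has projective kernel.

If $0\ne a\in eJe$, then left multiplication by $a$ is a nonzero nilpotent endomorphism of $eR$. Its kernel is a nonzero projective submodule of $eJ$, which is impossible. Therefore $eJe=0$, and $\Delta=eRe$ is a division ring.

It follows that $Re\otimes_\Delta eR$ is a direct sum of copies of $eR$. The kernel $K$ of the multiplication map $Re\otimes_\Delta eR\to R$ is projective, and $Ke=0$. The projections of $K$ to the copies of $eR$ are thus proper submodules, so they lie in $eJ$. Hence $K=0$, and the idempotent ideal $I=ReR$ is a projective right module.

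Put $\overline R=R/I$. Then $\Tor^R_1(\overline R,\overline R)=I/I^2=0$, and the higher $\Tor$ groups vanish because $I$ is projective. For a right $\overline R$-module $M$ we may therefore compute $\Tor^R_*(M,\overline R)$ from a free resolution over $\overline R$, and we find that it vanishes in positive degrees. So $-\otimes_R\overline R$ turns a projective resolution of $M$ over $R$ into one over $\overline R$, and $\rgl\overline R\le2$.

The ring $\overline R$ is semiperfect, it has $n-1$ simple modules, and its radical $(J+I)/I$ is locally nilpotent. By induction $J^m\subseteq I$ for $m=2^{n-1}-1$. Then $J^{2m+1}\subseteq IJI=ReJeR=0$.
\end{proof}

\begin{theorem}\label{dim-two}
For a ring $R$ the following conditions are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $R$ is left or right perfect, and $\wgl R\le2$;
\item $R$ is semiprimary, and $\lgl R=\rgl R\le2$.
\end{enumerate}
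If they hold and $R$ has $n$ simple modules, then $J^{2^n-1}=0$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) By symmetry we may assume that $R$ is right perfect. Then $\rgl R\le2$ by \eqref{bass}, and Proposition \ref{nilpotent} gives $J^{2^n-1}=0$. So $R$ is perfect on both sides, and both global dimensions equal $\wgl R$.

(2)$\Rightarrow$(1) Semiprimary rings are perfect, and $\wgl R\le\rgl R$.
\end{proof}

If there is only one simple module, no bound on the dimension is needed. This is well known, cf. \cite{Bas}. We record it because it shows that the examples in the next section have the least possible number of simple modules.

\begin{lemma}\label{one-simple}
A right perfect ring with only one simple right module and finite weak global dimension is simple artinian.
\end{lemma}

\begin{proof}
Choose $0\ne s\in R$ with $Js=0$. Suppose that a right module has finite projective dimension $d\ge1$. In its minimal projective resolution $P_d$ embeds in $P_{d-1}J$, so $P_ds=0$. But every nonzero projective module is a generator, hence faithful. By \eqref{bass} we conclude that $\rgl R=0$.
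\end{proof}

\section{Global dimension three}

From now on modules are left modules unless stated otherwise. A \textsl{tree} is a partially ordered set $\Gamma$ such that $\{i\in\Gamma\mid i<j\}$ is well ordered for every $j\in\Gamma$. The order type of this set is the \textsl{height} of $j$. We allow several elements of height zero.

Fix a tree $\Gamma$, a field $k$ with $|k|\ge|\Gamma|$, and pairwise distinct scalars $\lambda_i\in k$, $i\in\Gamma$. Put $A=k[x]$, and let $A_i\subseteq k(x)$ be the ring of rational functions with no pole at $\lambda_i$. With formal symbols $b_{ij}$, we consider
\[
H=\bigoplus_{i<j}A_ib_{ij}\qquad\text{and}\qquad T=A\oplus H.
\]
The multiplication of $A$ is extended to $T$ by
\begin{gather*}
a\cdot fb_{ij}=(af)b_{ij},\qquad fb_{ij}\cdot a=a(\lambda_j)fb_{ij},\\
fb_{ij}\cdot gb_{pq}=\begin{cases}g(\lambda_j)fb_{iq}&\text{if }j=p,\\ 0&\text{otherwise,}\end{cases}
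\end{gather*}
where $a\in A$, $f\in A_i$ and $g\in A_p$. Since evaluation at $\lambda_j$ is a $k$-algebra homomorphism $A_j\to k$, this makes $T$ an associative $k$-algebra, in which $H$ is an ideal. Let
\[
\Lambda=\begin{pmatrix}k&k+kx\\0&k\end{pmatrix}\subseteq M_2(A).
\]
This is the Kronecker algebra, which is hereditary of dimension four. The ring associated to $\Gamma$ is
\[
R=R(\Gamma)=\Lambda\oplus I\subseteq M_2(T),\qquad\text{where } I=M_2(H).
\]
The matrix units are denoted by $e_{rs}$, and we put $e_r=e_{rr}$.

\begin{lemma}\label{perfect}
The ring $R$ is right perfect, $I\subseteq J$, and $R/J\cong k\times k$. Moreover:
\begin{enumerate}[{\rm (a)}]
\item $R$ is left perfect if and only if $\Gamma$ has no infinite chain;
\item $R$ is semiprimary if and only if the chains in $\Gamma$ have bounded finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_1,h_2,\dots\in I$, and suppose that $h_n\cdots h_1\ne0$ for all $n$. For every $n$ there is then a chain $i_n<\dots<i_1<i_0$ such that $b_{i_ri_{r-1}}$ occurs in $h_r$ for $1\le r\le n$. Only finitely many symbols occur in each $h_r$, so K\"onig's lemma gives an infinite descending chain in $\Gamma$. This is impossible, hence $I$ is right $T$-nilpotent.

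The ideal $J'=e_1\Lambda e_2\oplus I$ satisfies $J'^2\subseteq I$ and $R/J'\cong k\times k$. So $J'$ is right $T$-nilpotent, $J'=J$, and $R$ is right perfect. The same reasoning shows that $J$ is left $T$-nilpotent if there is no infinite ascending chain, and nilpotent if the lengths of chains are bounded. The converses follow from
\begin{equation}\label{product}
(b_{i_0i_1}e_1)(b_{i_1i_2}e_1)\cdots(b_{i_{n-1}i_n}e_1)=b_{i_0i_n}e_1\ne0\qquad(i_0<\dots<i_n).\qedhere
\end{equation}
\end{proof}

To compute the global dimensions we need the structure of $R$ over $\Lambda$. We will use the following modules:
\begin{itemize}
\item $L_i$, the left $\Lambda$-module of columns of length two over $A_i$;
\item $N_j$, the right $\Lambda$-module of rows of length two over $k$, on which a matrix acts through its value at $x=\lambda_j$;
\item $I_j=\bigoplus_{i<j}M_2(A_i)b_{ij}$, which is a left ideal of $R$ and a right $\Lambda$-module;
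\item $U_j=I_je_1=\bigoplus_{i<j}L_ib_{ij}$, the first column of $I_j$.
\end{itemize}
Multiplying columns by rows, we obtain isomorphisms of $(R,\Lambda)$-bimodules
\begin{equation}\label{bimodule}
I_j\cong U_j\otimes_kN_j,\qquad I=\bigoplus_{j\in\Gamma}I_j .
\end{equation}

For a $\Lambda$-module $X$, let $\partial_j:e_2X\to e_1X$ be multiplication by $(x-\lambda_j)e_{12}$. The same element gives a projective resolution $0\to e_2\Lambda\to e_1\Lambda\to N_j\to0$, so
\[
N_j\otimes_\Lambda X\cong\Coker\partial_j\qquad\text{and}\qquad\Tor_1^\Lambda(N_j,X)\cong\Ker\partial_j .
\]
We call $X$ \textsl{torsion-free} if all the maps $\partial_j$ are injective. Left multiplication by $x-\lambda_j$ is injective on $T$, so all submodules of projective $R$-modules are torsion-free. The modules $L_i$ are torsion-free as well. Since $x-\lambda_j$ is a unit of $A_i$ for $j\ne i$, we have
\begin{equation}\label{orthogonal}
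N_j\otimes_\Lambda L_i\cong A_i/(x-\lambda_j)A_i\cong\begin{cases}k&\text{if }i=j,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{induced}
If $X$ is a torsion-free $\Lambda$-module, then $\pd_R(R\otimes_\Lambda X)\le1$.
\end{lemma}

\begin{proof}
By \eqref{bimodule}, the right $\Lambda$-module $R$ is a direct sum of $\Lambda$ and copies of the $N_j$. Hence $\Tor^\Lambda_1(R,X)=0$, and a projective resolution $0\to P_1\to P_0\to X\to0$ over $\Lambda$ stays exact under $R\otimes_\Lambda-$.
\end{proof}

The next result reduces the computation of global dimensions to the modules $U_j$. By a \textsl{filtration} of a module $K$ we mean an ascending chain of submodules $(K_\alpha)_{\alpha\le\tau}$, continuous at limit ordinals, with $K_0=0$ and $K_\tau=K$.

\begin{proposition}\label{reduction}
\begin{enumerate}[{\rm (a)}]
\item The module $\bigoplus_{j\in\Gamma}U_j$ is isomorphic to the kernel of a homomorphism $Re_1\oplus Re_1\to Re_2$.
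\item For every $R$-module $X$, the kernel $K$ of the multiplication map $R\otimes_\Lambda X\to X$ has a filtration whose factors are direct sums of copies of the modules $U_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consider the homomorphism $(r,s)\mapsto re_{12}+s\cdot xe_{12}$. It respects the decomposition $R=\Lambda\oplus\bigoplus_jI_j$. It is injective on $\Lambda e_1\oplus\Lambda e_1$, because $1$ and $x$ are linearly independent. On $U_j\oplus U_j$ it is given by $(r,s)\mapsto(r+\lambda_js)e_{12}$, with kernel $\{(-\lambda_js,s)\mid s\in U_j\}\cong U_j$.

(b) Since $R\otimes_\Lambda X=(1\otimes X)\oplus(I\otimes_\Lambda X)$, the map
\[
d:I\otimes_\Lambda X\to K,\qquad d(h\otimes\xi)=h\otimes\xi-1\otimes h\xi,
\]
is an isomorphism of $\Lambda$-modules. For $h'\in I$ we have
\begin{equation}\label{action}
h'\,d(h\otimes\xi)=d(h'h\otimes\xi)-d(h'\otimes h\xi).
\end{equation}
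Let $h\in M_2(A_i)b_{ij}$ and $h'\in I_q$. Then $h'\otimes h\xi$ lies in the image of the map
\[
I_q\otimes_\Lambda M_2(A_i)b_{ij}\to I_q\otimes_\Lambda X
\]
induced by right multiplication by $\xi$. As a left $\Lambda$-module, $M_2(A_i)b_{ij}$ is $L_i\oplus L_i$. So the domain of this map is zero for $q\ne i$, by \eqref{bimodule} and \eqref{orthogonal}. It follows that for every $h'\in I$ the last term of \eqref{action} lies in $d(I_i\otimes_\Lambda X)$. Note that $i$ has smaller height than $j$.

Enumerate $\Gamma$ as $\{j_\alpha\mid\alpha<\tau\}$ in such a way that the heights do not decrease, and put
\[
K_\alpha=\bigoplus_{\beta<\alpha}d(I_{j_\beta}\otimes_\Lambda X).
\]
By the preceding paragraph these are $R$-submodules, and $d$ induces an isomorphism of $R$-modules $I_{j_\alpha}\otimes_\Lambda X\to K_{\alpha+1}/K_\alpha$. Finally, $I_j\otimes_\Lambda X\cong U_j\otimes_k(N_j\otimes_\Lambda X)$ is a direct sum of copies of $U_j$.
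\end{proof}

We find the dimensions of $U_j$ by comparison with the category $\CD$ of inverse systems of $k$-vector spaces over $\Gamma$. An object $Z$ of $\CD$ consists of spaces $Z_i$ and compatible maps $Z_j\to Z_i$, $z\mapsto z|_i$, for $i<j$. We write $k_{\le j}$ for the system which is constantly $k$ on $\{i\mid i\le j\}$ and zero elsewhere, and we define $k_{<j}$ in the same way. The system $k_{\le j}$ is projective, since $\Hom(k_{\le j},Z)\cong Z_j$.

For $Z\in\CD$ we define the $R$-module
\[
\Phi(Z)=\bigoplus_{i\in\Gamma}L_i\otimes_kZ_i .
\]
Here $\Lambda$ acts on the factors $L_i$. For $F\in M_2(A_i)$, the element $Fb_{ij}$ annihilates all summands except the $j$-th one, and
\[
Fb_{ij}\cdot(l\otimes z)=F\,l(\lambda_j)\otimes z|_i\qquad(l\in L_j,\ z\in Z_j).
\]
The functor $\Phi$ is exact, its values are torsion-free, and $\Phi(k_{<j})=U_j$.

\begin{lemma}\label{phi}
\begin{enumerate}[{\rm (a)}]
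\item For every $j\in\Gamma$ we have $\pd_R\Phi(k_{\le j})=\fd_R\Phi(k_{\le j})=1$.
\item For every $Z\in\CD$ we have $\pd_\CD Z\le\pd_R\Phi(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varepsilon_j\in L_j$ be the column with entries $1,0$. By \eqref{bimodule} and \eqref{orthogonal},
\[
R\otimes_\Lambda L_j=(1\otimes L_j)\oplus(U_j\otimes\varepsilon_j).
\]
The homomorphism $R\otimes_\Lambda L_j\to\Phi(k_{\le j})$, $r\otimes l\mapsto r(l\otimes1)$, maps these two summands bijectively onto $L_j\otimes k$ and $\Phi(k_{<j})$. So it is an isomorphism, and $\pd_R\Phi(k_{\le j})\le1$ by Lemma \ref{induced}.

If this module were flat, then $(R/I)\otimes_R(R\otimes_\Lambda L_j)\cong L_j$ would be a flat, hence projective, $\Lambda$-module. Multiplication by $e_{12}$ maps $e_2L_j$ onto $e_1L_j$. The corresponding map is not surjective for $\Lambda e_1$ or for $\Lambda e_2$, and therefore not for any nonzero projective $\Lambda$-module. Thus $\Phi(k_{\le j})$ is not flat.

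(b) For an $R$-module $X$ put $\Psi(X)_j=\Coker(\partial_j:e_2X\to e_1X)$. As $b_{ij}(x-\lambda_j)=0$, left multiplication by $b_{ij}e_1$ induces a map $\Psi(X)_j\to\Psi(X)_i$. By \eqref{product} we obtain a functor $\Psi$ from $R$-modules to $\CD$. It preserves direct sums, and \eqref{orthogonal} gives $\Psi\Phi(Z)\cong Z$. By the Snake Lemma, $\Psi$ preserves short exact sequences of torsion-free modules.

We have
\begin{align*}
\Psi(Re_1)_j&=(k+H)/(x-\lambda_j)H,\\
\Psi(Re_2)_j&=(k+kx+H)/(x-\lambda_j)(k+H).
\end{align*}
In both cases the classes of $1$ and of the $b_{jq}$, $q>j$, form a basis. For $i<j$ the transition map sends them to the classes of $b_{ij}$ and $b_{iq}$. Hence both systems are isomorphic to $\bigoplus_{q\in\Gamma}k_{\le q}$, and $\Psi$ preserves projectives.

The module $\Phi(Z)$ and all its syzygies are torsion-free. So $\Psi$ takes a projective resolution of $\Phi(Z)$ to a projective resolution of $Z$.
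\end{proof}

At limit heights we use two classical results, where $n<\omega$. A direct limit of projective modules over a directed set of cardinality $\aleph_n$ has projective dimension at most $n+1$, see \cite{Oso-bounds}. If $D$ is a directed set of cofinality $\aleph_n$, then there is an inverse system $Z$ of $k$-vector spaces over $D$ with $\varprojlim^{n+1}Z\ne0$, see \cite{Mit}.

\begin{proposition}\label{dimensions}
Let $j\in\Gamma$ have height $\alpha$.
\begin{enumerate}[{\rm (a)}]
\item If $\alpha=0$, then $U_j=0$.
\item If $\alpha$ is a successor, then $\pd_RU_j=\fd_RU_j=1$.
\item If $\alpha$ is a nonzero limit ordinal, then $U_j$ is flat. If moreover $\alpha$ has cofinality $\omega_n$ with $n<\omega$, then $\pd_RU_j=n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (a) holds by definition. In (b) we have $k_{<j}=k_{\le i}$ for the immediate predecessor $i$ of $j$, and Lemma \ref{phi}(a) applies.

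(c) Let $D=\{i\mid i<j\}$. The module $U_j$ is the union of the chain of submodules $\Phi(k_{\le i})$, $i\in D$. For $i<i'$ in $D$, the inclusion $\Phi(k_{\le i})\subseteq\Phi(k_{\le i'})$ factors as
\[
\Phi(k_{\le i})\subseteq\Phi(k_{<i'})=U_{i'}\subseteq Re_1\overset{\pi_{i'}}\longrightarrow\Phi(k_{\le i'}),
\]
where $\pi_{i'}(r)=r(\varepsilon_{i'}\otimes1)$. The composite of $\pi_i$ with the displayed embedding $\Phi(k_{\le i})\to Re_1$ is right multiplication by $b_{ii'}e_1$. These multiplications form a direct system of copies of $Re_1$ indexed by $D$. Since $D$ has no largest element, the two factorizations show that the maps $\pi_i$ induce an isomorphism from its direct limit onto $U_j$. Thus $U_j$ is flat. If $D$ has cofinality $\omega_n$, then we may restrict to a cofinal subset of cardinality $\aleph_n$, and we get $\pd_RU_j\le n+1$.

The subset $D$ is downward closed in $\Gamma$. So extension by zero from $D$ to $\Gamma$ is left adjoint to restriction, and both functors are exact. Consequently
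\[
\Ext^s_\CD(k_{<j},Z)\cong\textstyle\varprojlim^s(Z|_D)
\]
for all $s$ and all $Z\in\CD$. Every inverse system over $D$ is of the form $Z|_D$, hence $\pd_\CD k_{<j}\ge n+1$. Now Lemma \ref{phi}(b) gives $\pd_RU_j\ge n+1$.
\end{proof}

We can now compute all three global dimensions.

\begin{theorem}\label{dim-three}
Let $\Gamma$ be a tree which has an element of nonzero height, and put
\[
m=\sup\{n<\omega\mid n=0\text{ or $\Gamma$ has an element of height }\omega_n\}\in\mathbb N\cup\{\infty\}.
\]
Then $R=R(\Gamma)$ is a right perfect ring with $R/J\cong k\times k$, and
\[
\rgl R=\wgl R=3,\qquad\lgl R=m+3 .
\]
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{perfect}. Put $U=\bigoplus_jU_j$. The tree has an element of height one. If $m$ is finite, then all heights are smaller than $\omega_{m+1}$, so their cofinalities are at most $\omega_m$. Proposition \ref{dimensions} therefore gives, for finite and for infinite $m$,
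\[
\fd_RU=1\qquad\text{and}\qquad\pd_RU=m+1 .
\]
By Proposition \ref{reduction}(a), $U$ is a second syzygy. As it is not flat, we obtain $\wgl R\ge3$ and $\lgl R\ge m+3$.

Conversely, let $X$ be a submodule of a projective $R$-module, and consider the exact sequence
\[
0\to K\to R\otimes_\Lambda X\to X\to0 .
\]
Since $X$ is torsion-free, the middle term has projective dimension at most one by Lemma \ref{induced}. The projective dimension of a filtered module is at most the supremum of the projective dimensions of the factors, by Auslander's lemma \cite[Proposition 3]{Aus}. The same is true for flat dimension, because $\Tor$ commutes with direct limits. So Proposition \ref{reduction}(b) gives $\fd_RK\le1$ and $\pd_RK\le m+1$. Then $\fd_RX\le2$ and $\pd_RX\le m+2$.

It follows that $\wgl R\le3$ and $\lgl R\le m+3$. Finally, $\rgl R=\wgl R$ by \eqref{bass}.
\end{proof}

\begin{theorem}\label{pairs}
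For $r,l\in\mathbb N\cup\{\infty\}$ the following conditions are equivalent:
\begin{enumerate}[{\rm (1)}]
\item there is a right perfect ring $R$ with $\rgl R=r$ and $\lgl R=l$;
\item either $r=l\le2$, or $3\le r\le l$.
\end{enumerate}
For $r=3$ the ring can be chosen with two simple modules, and not with fewer.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from \eqref{bass} and Theorem \ref{dim-two}.

(2)$\Rightarrow$(1) There is a finite-dimensional algebra $B_r$ of global dimension $r$. For finite $r$ we take the path algebra of a linearly oriented quiver with $r+1$ vertices modulo the square of its radical, and for $r=\infty$ we take $k[x]/(x^2)$. This settles the case $r=l$.

Let $3\le r\le l$. Take for $\Gamma$ the ordinal $\omega_{l-3}+1$ if $l$ is finite, and the ordinal $\omega_\omega$ otherwise. By Theorem \ref{dim-three}, the right and left global dimensions of $R(\Gamma)$ are $3$ and $l$. Those of the right perfect ring $R(\Gamma)\times B_r$ are then $r$ and $l$.

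For $r=3$ we can use $R(\Gamma)$ itself, and Lemma \ref{one-simple} excludes rings with one simple module.
\end{proof}

The following example shows that the bound in Theorem \ref{dim-two} cannot be raised even for countable rings which are perfect on both sides.

\begin{example}\label{ex-countable}
Let $k=\mathbb Q$, and let $\Gamma$ be a disjoint union of chains with $1,2,3,\dots$ elements. By Lemma \ref{perfect} and Theorem \ref{dim-three}, the countable ring $R(\Gamma)$ is left and right perfect, it has global dimension three on both sides, and it is not semiprimary.

If instead $\Gamma$ is a single chain with $n+1$ elements, where $n\ge1$, then $R(\Gamma)$ is a semiprimary ring of global dimension three with two simple modules. By \eqref{product} it satisfies $J^n\ne0$.
\end{example}

Together with Theorems \ref{dim-two} and \ref{pairs}, this gives:

\begin{corollary}\label{threshold}
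For an integer $d\ge0$ the following conditions are equivalent:
\begin{enumerate}[{\rm (1)}]
\item every left and right perfect ring of global dimension at most $d$ is semiprimary;
\item the Loewy length of a semiprimary ring of global dimension at most $d$ is bounded in terms of its number of simple modules;
\item every right perfect ring of right global dimension at most $d$ has finite left global dimension;
\item $d\le2$.
\end{enumerate}
\end{corollary}

In dimension three there is not even a transfinite bound. Let $(\Soc_\alpha)$ be the socle series of the right module $R$. If $R$ is left perfect, then $\Soc_\alpha=R$ for some ordinal $\alpha$, and the least such ordinal is the \textsl{right Loewy length} of $R$.

\begin{example}\label{ex-loewy}
Let $\gamma$ be an ordinal, and let $\Gamma$ be the tree of all finite strictly decreasing sequences of ordinals $\le\gamma$, ordered by extension. It has no infinite chain, so $R(\Gamma)$ is left and right perfect of global dimension three. We show that its right Loewy length is greater than $\gamma$.

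Denote the empty sequence by $o$. For $j\ne o$ let $\rho(j)$ be the last term of $j$, and let $\nu(j)$ be the least ordinal with $b_{oj}e_1\in\Soc_{\nu(j)}$. It suffices to prove $\nu(j)>\rho(j)$, and we do so by induction on $\rho(j)$. The ordinal $\nu(j)$ is a successor, say $\beta+1$. For $\delta<\rho(j)$ let $q$ be the sequence obtained by appending $\delta$ to $j$. Then
\[
b_{oq}e_1=(b_{oj}e_1)(b_{jq}e_1)\in\Soc_{\beta+1}J\subseteq\Soc_\beta ,
\]
so $\beta\ge\nu(q)>\delta$. Therefore $\beta\ge\rho(j)$, as required.
\end{example}

The modules $L_i$ in the construction cannot be replaced by finite-dimensional ones. Indeed, for a finite-dimensional torsion-free $\Lambda$-module $L$ we have
\[
\dim_k(N_j\otimes_\Lambda L)=\dim_ke_1L-\dim_ke_2L .
\]
This number does not depend on $j$, in contrast with \eqref{orthogonal}. For this reason the construction does not answer the analogue of Corollary \ref{threshold}(2) for artin algebras.

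\end{document}
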